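\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Iacc}{I_{\sf acc}}
\newcommand{\nb}{\bar n}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{property}{Property}

\title{The Locking Capacity Problem: Hiding a Random Codeword from Every Measurement}
\author{Claude}
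\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The locking capacity of a quantum channel is the highest rate at which messages can be sent, using a secret key of sublinear length, so that no measurement by an eavesdropper reveals them. We give a regularized formula for the optimal tradeoff between message rate and key rate for every finite-dimensional channel. For degradable channels it shows that the upper bound of Guha et al.\ is the weak locking capacity, and it removes the additivity conjecture from a formula of Winter. We then evaluate the tradeoff in closed form for two basic channels. The pure-loss bosonic channel with transmissivity $\eta\geq1/2$ and mean photon number $\nb$ has weak locking capacity $g(\eta\nb)-\ln(1+(1-\eta)\nb)$ nats, where $g$ is the entropy of a thermal state. The $d$-dimensional erasure channel with erasure probability $p\leq1/2$ has weak locking capacity $(1-2p)\ln d+p(\frac12+\cdots+\frac1d)$. Achievability adapts an idea from the henchman problem of Schieler and Cuff: knowing a random codebook does not help an adversary unless he can identify the whole codeword. The closed forms also require two new entropy inequalities.
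\end{abstract}

\section{Introduction}
In quantum data locking \cite{DHLST,FHS}, two nodes use a very short secret key to protect a long message from an eavesdropper who must measure what she intercepts. Node A encodes a message $M$ and the key $K$ into a quantum state. Node B uses $K$ to select a measurement and recovers $M$. The eavesdropper knows the code but not the key, and the outcome of any measurement she makes should be nearly independent of $M$. This is weaker than the usual quantum secrecy criterion, and it is not composable if the eavesdropper can store her state indefinitely \cite{KRBM}. It is the natural criterion when her quantum memory is short-lived \cite{LLcv}.

Guha et al.\ \cite{Guha} asked how fast locked messages can be sent over a noisy channel, with optical loss as the main example. They defined the weak locking capacity $L_{\sf W}$, for an eavesdropper who holds the environment $E$ of the channel, and the strong locking capacity $L_{\sf S}$, for one who holds its input. They proved that
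\begin{equation}\label{guha}
L_{\sf W}\leq\sup_n\frac1n\sup\big[I(X;B^n)-\Iacc(X;E^n)\big],
\end{equation}
where the inner supremum is over input ensembles and $\Iacc$ is the accessible information. This looks like a wiretap formula, but the usual wiretap argument does not achieve it. For example, send a random code of coherent states through a balanced beam splitter. Each mode, measured separately, gives the eavesdropper much less than the Holevo information. Nevertheless, she has the same channel as Node B, and a joint measurement tailored to the codebook lets her decode whatever he can decode without a key. An achievability proof has to control every such measurement.

Partial answers are known. Winter \cite{Winter} showed that $L_{\sf W}$ can far exceed the private capacity. For complements of classical-quantum channels he showed that \eqref{guha} is tight, assuming an additivity conjecture for R\'enyi entropies. For general channels he needed both the conjecture and an auxiliary noiseless channel. Lupo and Lloyd \cite{LLnjp,LLcv} found achievable rates for qudit and bosonic channels from a second-moment bound. For the pure-loss channel, their forward protocol has message rate minus key rate approaching $\ln\frac{\eta}{1-\eta}+\ln2$ at high energy. In the other direction, \cite{Guha} shows that coherent-state codes cannot exceed the private capacity by more than one nat. To our knowledge, no general coding theorem was available, and the locking capacities of the pure-loss and erasure channels were unknown.

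In this paper we prove a general coding theorem and determine both of these capacities throughout the degradable range. The starting point is the work of Schieler and Cuff \cite{SC} on the henchman problem. They show that a codeword drawn from a random codebook is as hard to describe as an i.i.d.\ sequence, unless the description is long enough to name the codeword. Their proof breaks the adversary's strategy into single reconstructions and uses a doubly exponential tail bound to pay for a union bound over all of them. We show that the same dichotomy holds with a measurement in place of the description. If the rate of the whole codebook is below the eavesdropper's Holevo information, she can find the codeword. If it is above, by however small a margin, then randomization at the accessible information of the i.i.d.\ source is enough to defeat her. A key of vanishing rate can carry a code across this threshold.

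\subsection*{Organization}
The paper has two parts. Sections~\ref{sec:prelim}--\ref{sec:ach} treat general finite-dimensional channels. The tradeoff is stated as Theorem~\ref{thm:main} in Section~\ref{sec:main}, with the converse in Section~\ref{sec:conv} and achievability in Section~\ref{sec:ach}. Sections~\ref{sec:loss}--\ref{sec:lossach} treat the pure-loss and erasure channels. There the roles are reversed: achievability follows quickly from the first part, while the converses need new inequalities. Two lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
Logarithms are natural, and we ignore the rounding of set sizes to integers. We write $H$ for Shannon and von Neumann entropy, $h$ for differential entropy, $(u)_+=\max\{u,0\}$, and
\begin{equation}
g(u)\triangleq(1+u)\ln(1+u)-u\ln u .
\end{equation}
An ensemble $\{P_X(x),\rho_x\}$ has a finite alphabet $\mathcal X$, and $\rho_{x^n}=\rho_{x_1}\otimes\cdots\otimes\rho_{x_n}$. If its states live on $E$, then $I(X;E)$ is its Holevo information. The accessible information $\Iacc(X;E)$ is the supremum of $I(X;Z)$ over outcomes $Z$ of finite POVMs on $E$. By quantization, it also bounds $I(X;Z)$ for continuous outcomes.

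If an outcome $z$ leaves a system $W$ in the unnormalized state $\rho_W(z)$, we put
\begin{equation}
h(Z|W)\triangleq-\int\tr\rho_W(z)\ln\rho_W(z)\,dz-H(W).
\end{equation}
This quantity obeys the chain rule and cannot decrease when $W$ is processed. It equals $h(Z)-H(W)$ when every $\rho_W(z)$ has rank at most one.

\subsection{Standard tools}
\begin{property}\label{tools}
The following facts will be used.
\begin{enumerate}[(a)]
\item (Continuity \cite{WinterAF}.) If two ensembles share $P_X$ and $\frac12\Ebb\|\rho_X-\rho'_X\|_1\leq\eps\leq1$, then their Holevo informations differ by at most $2\eps\ln|\mathcal X|+g(\eps)$, in any dimension. Hence the same bound holds after any channel or measurement, and for $\Iacc$.
\item (Random coding \cite{Holevo,SW}.) For an i.i.d.\ random codebook of rate less than $I(X;B)$, the expected error probability of the best decoding measurement vanishes.
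\item (Empirical processes \cite[Chs.~11--12]{BLM}.) Let $Y_1,\ldots,Y_N$ be i.i.d., let $s_i$ be independent uniform signs, and let $\xi=\sup_f\sum_i(\Ebb f(Y)-f(Y_i))$, where $f$ ranges over a countable, uniformly bounded class. Then $\Ebb\xi\leq2\Ebb\sup_f\sum_is_if(Y_i)$. By the contraction principle, the right side does not increase if every $f$ is replaced by $\min\{f,\theta\}$. If $0\leq f\leq\theta$ and $\Ebb f^2\leq v$ for all $f$, Bousquet's inequality gives
\begin{equation}
\Pbb[\xi\geq\Ebb\xi+t]\leq\exp\Big(-\frac{t^2}{2Nv+4\theta\Ebb\xi+2\theta t/3}\Big).
\end{equation}
\end{enumerate}
\end{property}

\subsection{Problem setup}
Node A is connected to Node B by a channel $\Ncal_{\sf B}:A\to B$ and to the eavesdropper by a channel $\Ncal_{\sf E}:A\to E$. Both are memoryless. The message $M\in\Mcal$ and the key $K\in\Kcal$ are uniform and independent.

\begin{defn}
An $(n,R,R_0)$ code has $|\Mcal|=e^{nR}$ and $|\Kcal|\leq e^{nR_0}$. It consists of a state $\rho_{m,k}$ on $A^n$ for each $(m,k)$ and a decoding POVM on $B^n$ for each $k$. Its leakage is
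\begin{equation}\label{leak}
\sup\|P_{MZ}-P_MP_Z\|_{\sf TV},
\end{equation}
where the supremum is over outcomes $Z$ of finite POVMs on $E^n$. The POVM may depend on the code but not on $K$.
\end{defn}

\begin{defn}
The pair $(R,R_0)$ is achievable if there are $(n,R,R_0)$ codes whose error probability and leakage both vanish. The locking capacity $L$ is the supremum of the rates for which this is possible with $\ln|\Kcal|=o(n)$. We write $L_{\sf W}$ when $\Ncal_{\sf E}$ is complementary to $\Ncal_{\sf B}$, and $L_{\sf S}$ when $\Ncal_{\sf E}$ is the identity.
\end{defn}

The criterion \eqref{leak} is Winter's \cite{Winter}. The original one in \cite{Guha} asks for a nearly uniform posterior after every outcome, however unlikely. As explained in \cite{Winter}, that would assign zero private capacity even to the erasure channel, and we do not use it.

\section{Main Result (general channels)}\label{sec:main}
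Let $\Rcal_n$ be the set of nonnegative pairs $(R,R_0)$ such that, for some ensemble on $A^n$,
\begin{equation}\label{region}
\begin{aligned}
nR&\leq I(X;B^n),\\
nR_0&\geq I(X;E^n)-I(X;B^n),\\
nR_0&\geq nR-I(X;B^n)+\Iacc(X;E^n).
\end{aligned}
\end{equation}

\begin{thm}\label{thm:main}
For any finite-dimensional $\Ncal_{\sf B}$ and $\Ncal_{\sf E}$, the closure of the set of achievable pairs equals the closure of $\bigcup_n\Rcal_n$. The locking capacity is the largest $R$ such that $(R,0)$ belongs to this closure.
\end{thm}

The two constraints on the key have different purposes. The last one is the wiretap constraint, with the eavesdropper's term reduced to the accessible information. The middle one makes the codebook, counted over all keys, too large for her to decode. It does not involve the message rate at all.

We call the pair of channels degradable if $\Ncal_{\sf E}$ is obtained by applying a channel to the output of $\Ncal_{\sf B}$. The middle constraint is then automatic.

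\begin{cor}\label{cor:deg}
Equality holds in \eqref{guha} for every finite-dimensional degradable channel. In particular, if the complementary channel is $|x\rangle\langle x'|\mapsto\delta_{xx'}\rho_x$, then
\begin{equation}\label{schur}
L_{\sf W}=\max_{P_X}\big[H(X)-\Iacc(X;E)\big].
\end{equation}
\end{cor}
\begin{proof}
Data processing gives $I(X;E^n)\leq I(X;B^n)$, and the first claim follows from Theorem~\ref{thm:main}. The channels in the second claim are degradable, and basis inputs give $I(X;B)=H(X)$. The matching upper bound is proved in \cite[Sec.~2]{Winter}.
\end{proof}

Formula \eqref{schur} is the one that was conditional in \cite{Winter}. For channels that are not degradable, we do not know whether the middle constraint can lower the capacity after regularization.

\section{Converse (general channels)}\label{sec:conv}
Take codes with vanishing error probability and leakage, and regard each code as an ensemble with $X=(M,K)$. Fano's inequality and the Holevo bound give
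\begin{equation}\label{conv1}
I(X;B^n)\geq I(M;B^n|K)\geq nR-o(n).
\end{equation}
By Property~\ref{tools}a, $I(M;Z)=o(n)$ uniformly over measurements. Since $I(K;Z|M)\leq nR_0$,
\begin{equation}\label{conv2}
\Iacc(X;E^n)\leq nR_0+o(n).
\end{equation}
Finally, $I(X;E^n)\leq H(X)\leq n(R+R_0)$. These three bounds show that $(R,R_0)$ is within $o(1)$ of $\Rcal_n$. The same argument with $R_0=o(1)$ covers sublinear keys.

\section{Achievability (general channels)}\label{sec:ach}
Suppose that Node A assigns many random codewords to each message and picks among them using both private randomness and the key. The eavesdropper then holds the state of a uniformly chosen word from a random codebook, and she wants to learn which group the word belongs to. We study this problem by itself before returning to Theorem~\ref{thm:main}.

\subsection{Interlude: measuring a word of a random codebook}
Fix an ensemble $\{P_X(x),\rho_x\}$ on a finite-dimensional system $E$, with average state $\bar\rho$. We may assume that $P_X>0$ and $\bar\rho>0$. Draw codewords $X^n(m,j)$ independently from $P_X^n$, for $m\in\Mcal$ and $j\in\Jcal$, where $|\Mcal|=e^{nR}$ and $|\Jcal|=e^{nR_{\sf J}}$. The eavesdropper knows the codebook and receives $\rho_{X^n(M,J)}$, with $(M,J)$ uniform.

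If $R+R_{\sf J}<I(X;E)$, she can decode by Property~\ref{tools}b. If $R_{\sf J}<\Iacc(X;E)$, measuring each letter separately reveals part of $M$. The next result says that she has no other way to succeed.

\begin{thm}\label{thm:cb}
If
\begin{equation}\label{cbcond}
R+R_{\sf J}>I(X;E)\quad\text{and}\quad R_{\sf J}>\Iacc(X;E),
\end{equation}
then the expectation of the leakage \eqref{leak} over the codebook vanishes exponentially fast.
\end{thm}

This is the counterpart of \cite[Theorems 2 and 4]{SC}. Conditions of the same shape appear in \cite{LLnjp,LLcv}, with a log-dimension in place of $I(X;E)$ and a second-moment exponent in place of $\Iacc(X;E)$.

Here is the plan. A test for dependence between $M$ and $Z$ assigns a list of messages to each outcome, so we break the eavesdropper's strategy into pairs consisting of one POVM element and one list. For the i.i.d.\ source, likelihood ratios above $e^{n\Iacc}$ carry little probability and can be truncated. For a fixed list, the truncated sum concentrates doubly exponentially, which pays for a union bound over all lists. The POVM elements form a continuum, and we handle them all at once by the contraction principle.

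The first lemma justifies the truncation. It is proved in Appendix~\ref{app:a}. R\'enyi entropies were used for a similar purpose in \cite{Damgard,Winter}; the point here is that the constant is the accessible information itself.

\begin{lemma}\label{lem:iid}
For every $\delta>0$ there are $s>0$ and a state $\sigma$ on $E$ such that, for all $n$ and all operators $D\geq0$ on $E^n$,
\begin{equation}
\Ebb\,(\tr D\rho_{X^n})^{1+s}\leq e^{ns(\Iacc(X;E)+\delta)}\,(\tr D\sigma^{\otimes n})^{1+s}.
\end{equation}
\end{lemma}

The second lemma transfers truncated averages from the source to the codebook.

\begin{lemma}\label{lem:unif}
Let $\omega>0$ act on a space of dimension $\Delta$. Let $\tau_1,\ldots,\tau_N$ be i.i.d.\ copies of a finitely valued random operator $\tau$ with $0\leq\tau\leq\lambda\omega$ and $\Ebb\tau\leq\omega$. For $\theta>0$ put $f_D(\tau)=\min\{\tr D\tau,\theta\}$, and for $\Tcal\subseteq\{1,\ldots,N\}$ put
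\begin{equation}
\xi_\Tcal\triangleq\sup_{D\geq0:\,\tr D\omega=1}\ \sum_{i\in\Tcal}\big(\Ebb f_D(\tau)-f_D(\tau_i)\big).
\end{equation}
If $0<\eps\leq1$ and $N\geq16\lambda\ln(2\Delta)/\eps^2$, then $\Pbb[\xi_\Tcal>2\eps N]\leq\exp(-\eps^2N/(7\theta))$.
\end{lemma}
\begin{proof}
By continuity, $D$ may be restricted to a countable dense set. Put $A_i=\omega^{-1/2}\tau_i\omega^{-1/2}$. Since $\omega^{1/2}D\omega^{1/2}$ ranges over all states, Property~\ref{tools}c gives
\begin{equation}
\Ebb\xi_\Tcal\leq2\Ebb\sup_D\sum_{i\in\Tcal}s_i\tr D\tau_i=2\Ebb\,\lambda_{\max}\Big(\sum_{i\in\Tcal}s_iA_i\Big).
\end{equation}
We bound this by the method of \cite{AW}. For $0<t\leq1/\lambda$,
\begin{equation}
\Ebb e^{ts_iA_i}=\Ebb\cosh(tA_i)\leq I+t^2\Ebb A_i^2\leq(1+t^2\lambda)I .
\end{equation}
Repeated use of the Golden--Thompson inequality yields $\Ebb\tr\exp(t\sum_{\Tcal} s_iA_i)\leq\Delta e^{Nt^2\lambda}$. By Jensen's inequality, the expected largest eigenvalue is at most $t^{-1}\ln(2\Delta)+Nt\lambda$. The choice $t=\sqrt{\ln(2\Delta)/(N\lambda)}$ is admissible and gives
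\begin{equation}
\Ebb\xi_\Tcal\leq4\sqrt{N\lambda\ln(2\Delta)}\leq\eps N .
\end{equation}
Also $\Ebb f_D^2\leq\theta\tr D\,\Ebb\tau\leq\theta$. Bousquet's inequality with deviation $\eps N$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cb}]
Choose $\delta>0$ so that both inequalities in \eqref{cbcond} hold with margin $5\delta$. Take $s$ and $\sigma$ from Lemma~\ref{lem:iid}, and set
\begin{equation}
\omega=\bar\rho^{\otimes n}+\sigma^{\otimes n},\quad
\lambda=e^{n(I(X;E)+2\delta)},\quad
\theta=e^{n(\Iacc(X;E)+2\delta)},\quad
\eps=e^{-n\delta},\quad N=|\Mcal||\Jcal| .
\end{equation}

We begin by smoothing the states. Let $\Pi$ project onto the eigenvalues of $\bar\rho^{\otimes n}$ that are at least $e^{-n(H(E)+\delta)}$. Let $\Pi_{x^n}$ project onto the eigenvalues of $\rho_{x^n}$ that are at most $e^{-n(H(E|X)-\delta)}$. Put $\tau_{x^n}=\Pi\,\Pi_{x^n}\rho_{x^n}\Pi_{x^n}\Pi$. Then
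\begin{equation}
\tau_{x^n}\leq e^{-n(H(E|X)-\delta)}\Pi\leq\lambda\omega,\qquad\Ebb\tau_{X^n}\leq\Pi\bar\rho^{\otimes n}\Pi\leq\omega .
\end{equation}
By the gentle measurement lemma $\|\rho-\Pi\rho\Pi\|_1\leq2\sqrt{\tr(I-\Pi)\rho}$ and Hoeffding's inequality,
\begin{equation}
\beta_n\triangleq\Ebb\|\rho_{X^n}-\tau_{X^n}\|_1\leq\Ebb\tr(I-\Pi_{X^n})\rho_{X^n}+2\sqrt{\tr(I-\Pi)\bar\rho^{\otimes n}}
\end{equation}
is exponentially small.

Next, apply Lemma~\ref{lem:unif} to the operators $\tau_{X^n(m,j)}$. Its hypothesis on $N$ holds for large $n$, because $\ln\Delta=O(n)$ and $N\geq\lambda e^{3n\delta}$. A union bound over lists $\Lcal\subseteq\Mcal$ gives
\begin{equation}\label{union}
\Pbb\Big[\max_{\Lcal}\xi_{\Lcal\times\Jcal}>2\eps N\Big]\leq2^{|\Mcal|}\exp\big(-|\Mcal|e^{n\delta}/7\big),
\end{equation}
which vanishes doubly exponentially fast.

Now fix a codebook outside this event and any POVM $\{D_z\}$ with nonzero elements. Let $w_z=\tr D_z\omega$, so that $\sum_zw_z=2$. Define the following functions of $x^n$:
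\begin{equation}
u_z=\tr D_z\rho_{x^n},\qquad r_z=\tr D_z|\rho_{x^n}-\tau_{x^n}|,\qquad t_z=\min\{\tr D_z\tau_{x^n},\theta w_z\}.
\end{equation}
They satisfy
\begin{equation}\label{sandwich}
u_z-r_z-(u_z-\theta w_z)_+\leq t_z\leq u_z+r_z ,
\end{equation}
and $t_z=w_zf_{D_z/w_z}(\tau_{x^n})$. Below, $\Ebb$ averages over a fresh $X^n\sim P_X^n$. Since $(u-v)_+\leq u^{1+s}v^{-s}$ and $w_z\geq\tr D_z\sigma^{\otimes n}$, Lemma~\ref{lem:iid} gives
\begin{equation}\label{tail}
\sum_z\Ebb(u_z-\theta w_z)_+\leq e^{-ns\delta}\sum_z\tr D_z\sigma^{\otimes n}=e^{-ns\delta}.
\end{equation}
Let $Q_Z(z)=\Ebb u_z$, and let $\Lcal_z$ be the list of messages for which $P_M(m)Q_Z(z)>P_{MZ}(m,z)$. Then
\begin{align}
\|P_{MZ}-P_MQ_Z\|_{\sf TV}
&=\frac1N\sum_z\sum_{(m,j)\in\Lcal_z\times\Jcal}\big(\Ebb u_z-u_z(X^n(m,j))\big)\\
&\stackrel{(a)}{\leq}\sum_z\Ebb\big[r_z+(u_z-\theta w_z)_+\big]+\frac1N\sum_zw_z\,\xi_{\Lcal_z\times\Jcal}+\frac1N\sum_{z,m,j}r_z(X^n(m,j))\\
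&\stackrel{(b)}{\leq}\beta_n+e^{-ns\delta}+4\eps+\frac1N\sum_{m,j}\|\rho_{X^n(m,j)}-\tau_{X^n(m,j)}\|_1 .
\end{align}
Step (a) uses both sides of \eqref{sandwich}, and step (b) uses \eqref{tail} and the choice of codebook. The last line does not depend on the POVM, and its final term has expectation $\beta_n$ over the codebook. Replacing $Q_Z$ by $P_Z$ at most doubles the distance. Together with \eqref{union}, this proves the theorem.
\end{proof}

\subsection{Encoding with a key}
\begin{prop}\label{prop:direct}
Fix an input ensemble whose output states on $B$ and $E$ are finite-dimensional. A pair with $R>0$ and $R_0\geq0$ is achievable if
\begin{equation}
R<I(X;B),\qquad R_0>I(X;E)-I(X;B),\qquad R_0>R-I(X;B)+\Iacc(X;E).
\end{equation}
\end{prop}
\begin{proof}
Choose $R'>0$ just below $I(X;B)-R$, so that $R+R'+R_0>I(X;E)$ and $R'+R_0>\Iacc(X;E)$. Draw i.i.d.\ codewords $X^n(m,j,k)$, with $j$ of rate $R'$. Given $(m,k)$, Node A picks $j$ uniformly and sends the product state indexed by $X^n(m,j,k)$. Node B knows $k$ and faces a random codebook of rate $R+R'<I(X;B)$, so the expected error probability vanishes by Property~\ref{tools}b. The eavesdropper knows neither $j$ nor $k$, so the expected leakage vanishes by Theorem~\ref{thm:cb} with $R_{\sf J}=R'+R_0$. Some codebook therefore makes both small.
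\end{proof}

Apply the proposition to blocks of channel uses, filling any leftover uses with a fixed input. This shows that $(R-\eps,R_0+\eps')$ is achievable whenever $(R,R_0)$ is in the closure of $\bigcup_n\Rcal_n$, $0<\eps<R$ and $\eps'>0$. When $R_0=0$, we let $\eps'$ tend to zero slowly with the blocklength and obtain a sublinear key. This completes the proof of Theorem~\ref{thm:main}.

\section{Channels with Loss}\label{sec:loss}
We now remove the regularization for two channels in which the eavesdropper collects whatever Node B does not receive.

The pure-loss channel $\Lambda_\eta$ has the isometric extension $V$ given by $a^\dagger\mapsto\sqrt\eta\,b^\dagger+\sqrt{1-\eta}\,e^\dagger$. Its complement is $\Lambda_{1-\eta}$. Codes must have mean photon number at most $n\nb$, averaged over messages and keys, and their states are otherwise arbitrary.

\begin{thm}\label{thm:bos}
For the pure-loss channel with $1/2\leq\eta<1$ and $\nb>0$,
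\begin{equation}
L_{\sf W}=g(\eta\nb)-\ln\big(1+(1-\eta)\nb\big),
\end{equation}
and the closure of the achievable pairs is given by $R\leq\min\{g(\eta\nb),\,L_{\sf W}+R_0\}$.
\end{thm}

As $\nb$ grows, $L_{\sf W}$ tends to $\ln\frac\eta{1-\eta}+1$. Thus the one-nat limit that \cite{Guha} proved for coherent-state codes holds for all codes and is approached, and the $\ln2$ of \cite{LLcv} improves to $1$. At $\eta=1/2$ the private capacity is zero, yet $L_{\sf W}=\frac\nb2\ln(1+\frac2\nb)$.

The erasure channel delivers a $d$-dimensional input to Node B with probability $1-p$ and to the eavesdropper otherwise. Both know which case occurred. Let
\begin{equation}
Q_d\triangleq\ln d-\sum_{k=2}^d\frac1k
\end{equation}
be the subentropy of the maximally mixed state \cite{JRW}. If $v$ is a uniform unit vector in $\mathbb C^d$ and $y=d|\langle v|v_0\rangle|^2$ for a fixed unit vector $v_0$, then $Q_d=\Ebb\,y\ln y$.

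\begin{thm}\label{thm:era}
For the erasure channel with $p\leq1/2$,
\begin{equation}
L_{\sf W}=(1-p)\ln d-pQ_d=(1-2p)\ln d+p\sum_{k=2}^d\frac1k,
\end{equation}
and the closure of the achievable pairs is given by $R\leq\min\{(1-p)\ln d,\,L_{\sf W}+R_0\}$.
\end{thm}

For example, a qubit channel that erases half of its inputs has weak locking capacity exactly $1/4$ nat.

We have not determined the capacities for $\eta<1/2$ or $p>1/2$. Theorem~\ref{thm:bos} does give a bound when $\eta<1/2$. Following the encoder by $\Lambda_{2\eta}$ turns a code for $\Lambda_\eta$ into a code for $\Lambda_{1/2}$ with photon number $2\eta\nb$ and no greater leakage. Hence $L_{\sf W}\leq\eta\nb\ln(1+\frac1{\eta\nb})<1$, whatever nonclassical states are used.

\section{Converse (channels with loss)}\label{sec:lossconv}
Bounds \eqref{conv1} and \eqref{conv2} hold for both channels. The first gives $R\leq g(\eta\nb)$ for the pure-loss channel, because thermal states maximize entropy at given energy. It gives $R\leq(1-p)\ln d$ for the erasure channel. For the other constraint, it is enough to find one measurement of $E^n$, with outcome $Z$, such that every admissible ensemble satisfies
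\begin{equation}\label{goal}
I(X;B^n)-I(X;Z)\leq nL_{\sf W},
\end{equation}
where $L_{\sf W}$ denotes the claimed value.

Both channels are degradable, so $Z$ can be simulated from $B^n$. If $X'$ refines $X$ by decomposing each state into pure states, then $I(X';B^n|X)\geq I(X';Z|X)$. Refinement can therefore only increase the left side of \eqref{goal}, and in finite dimensions we may assume that the states are pure.

\subsection{Pure-loss channel}
The eavesdropper applies heterodyne detection, with POVM $\proj z\,d^2z/\pi$, to every mode. Let $\Pi_t$ project onto total photon number at most $t$. The truncation
\begin{equation}\label{trunc}
\rho\mapsto\Pi_t\rho\Pi_t+\tr[(I-\Pi_t)\rho]\,\proj0
\end{equation}
does not raise the energy, and it converges to $\rho$ in trace norm. By Property~\ref{tools}a, it suffices to prove \eqref{goal} for states with at most $t$ photons. All systems are then finite-dimensional, and we take the states to be pure. Write
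\begin{equation}\label{split}
I(X;B^n)-I(X;Z)=\big[H(B^n)-h(Z)\big]-\big[H(B^n|X)-h(Z|X)\big].
\end{equation}

We first bound the term for the average state, whose photon number per mode is some $\nu\leq\nb$. Put $\nb_{\sf E}=(1-\eta)\nb$. The map from $B^n$ to $Z$ sends the thermal state with $\eta\nb$ photons per mode to the complex Gaussian law with variance $1+\nb_{\sf E}$ per mode. Monotonicity of relative entropy, with these two references, gives
\begin{equation}
\frac1n\big[H(B^n)-h(Z)\big]\leq\ln(1+\eta\nb)+\eta\nu\ln\Big(1+\frac1{\eta\nb}\Big)-\ln\pi(1+\nb_{\sf E})-\frac{1+(1-\eta)\nu}{1+\nb_{\sf E}} .
\end{equation}
The coefficient of $\nu$ is at least $\frac\eta{1+\eta\nb}-\frac{1-\eta}{1+(1-\eta)\nb}\geq0$. Setting $\nu=\nb$ bounds the right side by $L_{\sf W}-\ln\pi e$. The next lemma controls the second bracket in \eqref{split} and thereby proves \eqref{goal}.

\begin{lemma}\label{lem:het}
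If $\eta\geq1/2$, every pure $n$-mode input with bounded photon number satisfies $H(B^n)\geq h(Z)-n\ln\pi e$.
\end{lemma}
\begin{proof}
We show that Node B can predict the eavesdropper's outcomes at least as well as he can for the vacuum. Let $\psi$ be the input, and put $\Psi=V\psi$. Fix a mode $i$ and let $\varphi=e_i\Psi$. Regard the Hilbert space as a real one with inner product $\re\langle\cdot,\cdot\rangle$. Let $\Scal_B$ be the real subspace of vectors $Y\Psi$ with $Y$ Hermitian on $B^n$. The squared length of the projection of $\zeta$ onto it is
\begin{equation}
F_B(\zeta)=\max_Y\big\{2\re\langle Y\Psi,\zeta\rangle-\|Y\Psi\|^2\big\}.
\end{equation}
Define $\Scal_E$ and $F_E$ in the same way.

Our first claim is that
\begin{equation}\label{compl}
F_B(\varphi)+F_E(-\mathrm i\varphi)=\|\varphi\|^2 .
\end{equation}
This is a form of the complementarity between the Fisher informations of a system and its environment \cite{Faist}, and we include a proof. The subspaces $\Scal_B$ and $\mathrm i\Scal_E$ are orthogonal, because $\langle\Psi,(Y\otimes Y')\Psi\rangle$ is real. It remains to show that $\varphi$ lies in their sum. Use Schmidt bases, with $\Psi=\sum_ac_a|a\rangle|a\rangle$ and $c_a\geq0$. A vector $\zeta$ orthogonal to both subspaces satisfies
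\begin{equation}
c_b\zeta_{ab}+c_a\overline{\zeta_{ba}}=0,\qquad c_a\zeta_{ab}-c_b\overline{\zeta_{ba}}=0 ,
\end{equation}
so $(c_a^2+c_b^2)\zeta_{ab}=0$. Since $\varphi_{ab}=0$ whenever $c_a=0$, such a $\zeta$ is orthogonal to $\varphi$. This proves \eqref{compl}.

Our second claim is that $F_B(\zeta)\geq F_E(\zeta)$ for $\zeta$ in the range of $V$. Given $Y'$ on $E^n$, let $Y$ be its image under the adjoint of the degrading channel. Then $\langle Y\Psi,\zeta\rangle=\langle Y'\Psi,\zeta\rangle$, and $\|Y\Psi\|\leq\|Y'\Psi\|$ by the Kadison--Schwarz inequality. The claim follows. It applies to $-\mathrm i\varphi$, because $\varphi=\sqrt{1-\eta}\,Va_i\psi$.

Now let Node B estimate $\re Z_i$ by measuring an observable $Y_1$. In a separate experiment, let him estimate $\im Z_i$ by measuring $Y_2$. Heterodyne detection gives $\Ebb|Z_i|^2=1+\|\varphi\|^2$ and $\Ebb[Z_iY]=\langle Y\Psi,\varphi\rangle$. The smallest mean squared errors $m_1$ and $m_2$ thus satisfy
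\begin{equation}
m_1+m_2=1+\|\varphi\|^2-F_B(\varphi)-F_B(-\mathrm i\varphi)\leq1 ,
\end{equation}
by the two claims. Data processing and the Gaussian maximum entropy bound give
\begin{equation}
h(\re Z_i|B^n)+h(\im Z_i|B^n)\leq\tfrac12\ln(2\pi em_1)+\tfrac12\ln(2\pi em_2)\leq\ln\pi e .
\end{equation}
Summing over $i$ and using subadditivity yields $h(Z|B^n)\leq n\ln\pi e$. Given $Z$, the state of $B^n$ is pure, so $h(Z|B^n)=h(Z)-H(B^n)$.
\end{proof}

\subsection{Erasure channel}
Let $S$ be the set of erased positions. The eavesdropper measures each $A_i$, $i\in S$, with the uniform POVM, which has density $d\proj v$ with respect to the uniform probability measure on unit vectors. Differential entropies refer to that measure, so a pure state has $h(Z_i)=-Q_d$. We need the following inequality, which is proved in Appendix~\ref{app:b}.

\begin{lemma}\label{lem:haar}
Let $AWW'$ be a finite-dimensional system in a pure state, with $\dim A=d$. If $Z$ is the outcome of the uniform POVM on $A$, then
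\begin{equation}
h(Z|W)+h(Z|W')\leq-2Q_d .
\end{equation}
\end{lemma}

With $\Ebb_S$ denoting the average over erasure patterns,
\begin{equation}\label{split2}
I(X;B^n)-I(X;Z)=\Ebb_S\big[H(A_{S^c})-h(Z_S)\big]-\Ebb_S\big[H(A_{S^c}|X)-h(Z_S|X)\big].
\end{equation}
Since $p\leq1/2$, the set $S$ can be coupled to lie inside a set distributed like $S^c$. Monotonicity of relative entropy with respect to the maximally mixed state therefore gives
\begin{equation}
\Ebb_S\big[|S^c|\ln d-H(A_{S^c})\big]\geq\Ebb_S\big[|S|\ln d-H(A_S)\big]\geq-\Ebb_S\,h(Z_S).
\end{equation}
So the first term of \eqref{split2} is at most $n(1-p)\ln d$.

For the second term, fix a pure input. The state of $A_{S^c}$ given $Z_S$ is pure, so
\begin{equation}\label{chain}
h(Z_S)-H(A_{S^c})=h(Z_S|A_{S^c})=\sum_{i\in S}h\big(Z_i\,\big|\,Z_{S\cap[1,i)},A_{S^c}\big).
\end{equation}
Condition on $i\in S$, on $S\cap[1,i)$, and on the outcomes at those positions. The unmeasured systems are then in a pure state that does not depend on the rest of $S$. Apply Lemma~\ref{lem:haar} with $W=A_{S^c}$ and $W'=A_{S\cap(i,n]}$. Each later position belongs to $W$ with probability $1-p$ and to $W'$ with probability $p$. The same coupling as before shows that the average of $h(Z_i|W)$ is at most the average of $h(Z_i|W')$, and hence at most $-Q_d$. The average of \eqref{chain} is therefore at most $-npQ_d$. Substituting in \eqref{split2} proves \eqref{goal}.

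\section{Achievability (channels with loss)}\label{sec:lossach}
Degradability gives $I(X;E)\leq I(X;B)$, so any $R_0>0$ meets the middle condition of Proposition~\ref{prop:direct}. It remains to exhibit finite ensembles with the right values of $I(X;B)$ and $\Iacc(X;E)$. Sublinear keys are then obtained as in Section~\ref{sec:ach}.

For the erasure channel, let $v$ be a uniform unit vector, let $X$ be the cell containing $v$ in a finite partition of the sphere, and put $\rho_x=\Ebb[\proj v\,|\,X=x]$. As the cells shrink, $I(X;B)\to(1-p)\ln d$. The eavesdropper loses nothing by reading the erasure flag and using rank-one POVM elements. After any such outcome on a qudit that she received, the posterior density of $v$ has the form $d|\langle v|v_0\rangle|^2$. Its divergence from the prior is $Q_d$, as in \cite{JRW}. Hence $\Iacc(X;E)\leq pQ_d$, which proves Theorem~\ref{thm:era}.

For the pure-loss channel, fix $0<\nu<\nb$ and let $\alpha$ be complex Gaussian with variance $\nu$. Let $X$ be a finite quantization with $\Ebb|\alpha-\Ebb[\alpha|X]|^2\leq\delta$, and let $\rho_x=\Ebb[\proj\alpha\,|\,X=x]$ be the corresponding mixture of coherent states. After a displacement, $\Lambda_\eta(\rho_x)$ has mean photon number $\eta\operatorname{Var}(\alpha|X=x)$. Since $g$ is increasing and concave,
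\begin{equation}
I(X;B)\geq g(\eta\nu)-g(\eta\delta).
\end{equation}
The accessible information of the Gaussian ensemble is known (see \cite{HolevoG}), and we recall the short argument for the bound we need. The eavesdropper's average state $\bar\rho$ is thermal with $\nu_{\sf E}=(1-\eta)\nu$ photons. Let $\gamma=\alpha\sqrt{(1+\nu_{\sf E})/\nu}$, which has variance $1+\nu_{\sf E}$. Its density, multiplied by the state $\proj{\sqrt{1-\eta}\,\alpha}$, equals $\pi^{-1}\bar\rho^{1/2}\proj\gamma\bar\rho^{1/2}$. After an outcome with POVM element $D$, the posterior density of $\gamma$ is therefore the Husimi function of the state proportional to $\bar\rho^{1/2}D\bar\rho^{1/2}$. By Lieb's theorem \cite{Lieb}, every such density has differential entropy at least $\ln\pi e$. Thus
\begin{equation}
\Iacc(X;E)\leq\ln\pi e(1+\nu_{\sf E})-\ln\pi e=\ln(1+(1-\eta)\nu).
\end{equation}

Truncating each $\rho_x$ as in \eqref{trunc} makes the outputs finite-dimensional and changes these two quantities arbitrarily little, by Property~\ref{tools}a. Proposition~\ref{prop:direct} now applies. By Markov's inequality, its random codebook meets the energy constraint with probability at least $1-\nu/\nb$. The expected error probability and leakage vanish, so some codebook meets all three requirements. Letting $\delta\to0$ and $\nu\to\nb$ proves Theorem~\ref{thm:bos}.

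\appendices
\section{Proof of Lemma~\ref{lem:iid}}\label{app:a}
Write $\iota=\Iacc(X;E)$. We first derive the dual form of the accessible information. For operators $D,\Omega\geq0$ on $E$, let
\begin{equation}
F(D)=\Ebb\Big[\tr D\rho_X\,\ln\frac{\tr D\rho_X}{\tr D\bar\rho}\Big],\qquad
\phi(\Omega)=\sup\Big\{\sum_zF(D_z):D_z\geq0,\ \sum_zD_z=\Omega\Big\},
\end{equation}
with $F(0)=0$. Then $F\geq0$ by Jensen's inequality, and $\phi(I)=\iota$. The function $\phi$ is finite, because $\rho_x\leq\bar\rho/P_X(x)$. It is also superadditive and positively homogeneous, hence concave. Let $\Gamma$ be a supergradient at the interior point $I$, so that $\phi(\Omega)\leq\iota+\tr\Gamma(\Omega-I)$. Taking $\Omega=0$ and $\Omega=2I$ shows that $\tr\Gamma=\iota$. Therefore
\begin{equation}
0\leq F(D)\leq\tr\Gamma D\quad\text{for all }D\geq0,
\end{equation}
and in particular $\Gamma\geq0$.

For $0<s\leq1$, let $\sigma=(\bar\rho+s\Gamma)/(1+s\iota)$. By homogeneity we may assume that $\tr D\bar\rho=1$. Then $u=\tr D\rho_X$ has mean one and lies in $[0,1/\min_xP_X(x)]$. On this interval, Taylor's theorem gives $u^{1+s}\leq u+su\ln u+Cs^2$, where $C$ depends only on $P_X$. Hence
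\begin{align}
\Ebb u^{1+s}&\leq1+s\tr\Gamma D+Cs^2\leq(1+Cs^2)(1+s\tr\Gamma D)^{1+s}\\
&=(1+Cs^2)(1+s\iota)^{1+s}(\tr D\sigma)^{1+s}\leq e^{s(\iota+s(C+\iota))}(\tr D\sigma)^{1+s}.
\end{align}
Choosing $s$ with $s(C+\iota)\leq\delta$ proves the case $n=1$.

For general $n$, we replace the letters one at a time, as in multiplicativity proofs for entanglement-breaking maps \cite{King}. If the states on all systems but the $i$th are fixed, pairing $D$ with them leaves a positive operator on the $i$th system. The case $n=1$ then replaces $\rho_{X_i}$ by $\sigma$ at the cost of a factor $e^{s(\iota+\delta)}$. Doing this for $i=1,\ldots,n$ proves the lemma.

\section{Proof of Lemma~\ref{lem:haar}}\label{app:b}
The proof is a maximum principle. It is suggested by the fact that repeated weak isotropic measurements converge to the uniform POVM \cite{Shojaee}, although that fact is not used.

Let $\Psi$ be the pure state. For $P\geq0$ on $A$, let $\rho(P)$ and $\rho'(P)$ be the marginals of $P^{1/2}\proj\Psi P^{1/2}$ on $W$ and $W'$. Both are linear in $P$. With $\Phi(\rho)=\tr\rho\ln\rho$, the function
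\begin{equation}
f(P)=\Phi(\rho(P))+\Phi(\rho'(P))
\end{equation}
is continuous and convex. Let $\{T_k\}$ be an orthonormal basis of the Hermitian operators on $A$, and put $P_k=P^{1/2}T_kP^{1/2}$, so that $-P\leq P_k\leq P$. For a function $u$ on the positive cone, define
\begin{equation}
\nabla^2u(P)=\liminf_{\eps\to0}\ \eps^{-2}\sum_k\big[u(P+\eps P_k)+u(P-\eps P_k)-2u(P)\big].
\end{equation}

We first show that, for every choice of basis,
\begin{equation}\label{lap}
\nabla^2f(P)\geq2\tr\rho(P).
\end{equation}
Write $P^{1/2}\Psi=\sum_j|j\rangle\otimes M_j$, and view each $M_j$ as a matrix with rows indexed by $W$ and columns by $W'$. Then $\rho(P)$ equals $\rho\triangleq\sum_jM_jM_j^\dagger$, and $\rho'(P)$ is the transpose of $\rho'\triangleq\sum_jM_j^\dagger M_j$. Restrict to their supports, and work in their eigenbases with eigenvalues $\lambda_a$ and $\mu_b$. The perturbation $\delta_k=\rho(P_k)=\sum_{j,l}(T_k)_{lj}M_jM_l^\dagger$ lives on the support of $\rho$. Since the logarithmic mean is at most the arithmetic mean,
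\begin{equation}
\frac{d^2}{d\eps^2}\Phi(\rho+\eps\delta_k)\Big|_{\eps=0}
=\sum_{a,a'}|(\delta_k)_{aa'}|^2\,\frac{\ln\lambda_a-\ln\lambda_{a'}}{\lambda_a-\lambda_{a'}}
\geq2\int_0^\infty\tr\big(\delta_ke^{-t\rho}\delta_ke^{-t\rho}\big)\,dt ,
\end{equation}
where the quotient is $1/\lambda_a$ if $\lambda_a=\lambda_{a'}$. The operator $\sum_kT_k\otimes T_k$ is the swap. Summing over $k$ thus turns the integrand into $\tr C_t^2$, where $C_t=\sum_jM_j^\dagger e^{-t\rho}M_j$. Let $C'_t=\rho'e^{-t\rho'}$ and $w_{ab}=\sum_j|(M_j)_{ab}|^2$. From $\tr(C_t-C_t')^2\geq0$ we obtain
\begin{equation}
2\int_0^\infty\tr C_t^2\,dt\geq\int_0^\infty\big(4\tr C_tC'_t-2\tr C_t'^2\big)\,dt
=4\sum_{a,b}\frac{w_{ab}\,\mu_b}{\lambda_a+\mu_b}-\tr\rho .
\end{equation}
The system $W'$ contributes the same bound with $\lambda_a$ in the numerator. Adding the two and using $\sum_{a,b}w_{ab}=\tr\rho$ proves \eqref{lap}.

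Next, with $U$ a Haar unitary and $v$ a uniform unit vector, define
\begin{equation}
\bar f(P)=\Ebb f(UPU^\dagger),\qquad c(P)=2\,\Ebb\big[\langle v|P|v\rangle\ln\langle v|P|v\rangle\big],\qquad G=\bar f-c .
\end{equation}
The second differences of $f$ are nonnegative. Fatou's lemma and \eqref{lap}, with the basis $\{UT_kU^\dagger\}$, therefore give $\nabla^2\bar f(P)\geq2\tr P/d$. For $c$ the limit exists by dominated convergence. It equals $2\tr P/d$, because $\sum_k\langle v|P_k|v\rangle^2=\langle v|P|v\rangle^2$. Hence $\nabla^2G\geq0$. The function $G$ is continuous and unitarily invariant. It also satisfies $G(tP)=tG(P)$ for $t>0$, since the terms in $t\ln t$ cancel.

Let $q(P)=\tr P^2/\tr P$. When $\tr P=1$, direct expansion gives
\begin{equation}
\nabla^2q(P)=2\sum_k\|P_k-P\tr P_k\|_2^2 ,
\end{equation}
which is positive unless $P$ has rank one. For $\kappa>0$, let $P^*$ maximize $G+\kappa q$ over states, with maximum value $m$. By homogeneity, $G(P)+\kappa q(P)-m\tr P$ is nonpositive for all nonzero $P\geq0$ and vanishes at $P^*$. Thus $\nabla^2(G+\kappa q)(P^*)\leq0$, which forces $P^*$ to have rank one. Letting $\kappa\to0$ and using unitary invariance, we find that for every unit vector $v_0$,
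\begin{equation}\label{maxpr}
G(I)=d\,G(I/d)\leq d\,G(\proj{v_0}).
\end{equation}

It remains to evaluate the two sides. On the left, $G(I)=-H(W)-H(W')$. On the right, the definitions of $h(Z|W)$ and $Q_d$ give
\begin{align}
d\,\bar f(\proj{v_0})&=-h(Z|W)-h(Z|W')-H(W)-H(W')-2\ln d,\\
d\,c(\proj{v_0})&=2Q_d-2\ln d .
\end{align}
Substituting in \eqref{maxpr} yields $h(Z|W)+h(Z|W')\leq-2Q_d$.

\end{document}
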